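\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A Short Proof of Crystallization]{A Short Proof of Crystallization for a Particle System with Wasserstein Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourne, Peletier and Theil showed that the triangular lattice is optimal for a planar energy on atomic measures, which adds the square roots of the masses to the quadratic cost of transport from the Lebesgue measure. We give a short, self-contained proof of their results: (1) the sharp lower bound in a convex polygon with at most six sides; (2) its attainment in the limit of large domains; (3) rigidity in the case of equality; (4) stability, with the exponent improved from $1/6$ to $1/3$.

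The earlier proof has to exclude very small masses, which it does by surgery on minimizers. We leave such masses in place. A side that a cell shares with a very light particle is so far away that it need not be counted. The lower bound then follows, for every configuration, from an identity for triangles, a quadratic inequality and a sum of angles. The same argument allows the square root to be replaced by any power below one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Periodic ground states are observed in many particle systems, but periodicity has been derived from the energy in only a few. In the plane the classical examples have short-range pair potentials \cite{Radin,Theil}, and a computer-assisted proof for Coulomb interactions has recently been announced \cite{MS}. Bourne, Peletier and Theil \cite{BPT} found an example in which the particles interact through optimal transport. The purpose of this paper is to prove their theorem by elementary means.

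Let $\Omega\subset\R^2$ be a bounded set of area one. A \emph{configuration} in $\Omega$ is a measure
\[
\mu=\sum_{z\in Z}v_z\delta_z,\qquad Z\subset\Omega\text{ finite},\quad v_z>0,\quad \sum_{z\in Z}v_z=|\Omega|.
\]
For $\lambda>0$ its energy is $\lambda\sum_z v_z^{1/2}+W(\LL_\Omega,\mu)$, where
\begin{equation}\label{def:W}
W(\LL_\Omega,\mu):=\inf\Bigl\{\int_\Omega|x-T(x)|^2\,\dd x\;:\;T\colon\Omega\to Z,\ |T^{-1}(z)|=v_z\text{ for all }z\Bigr\}.
\end{equation}
This is a model for block copolymers \cite{BPR}. The atoms stand for droplets of a minority phase, the square roots for their perimeters, and $W$ for the stretching of the chains. The positions, the masses and the number of atoms are all free.

\subsection{Setting up the results: Scaling}
Let $\TT$ be the triangular lattice of density one. Its spacing is $\ell=2^{1/2}3^{-1/4}$, and its Voronoi cells are regular hexagons of area one and second moment
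\[
c_6=\frac{5\sqrt3}{54}.
\]
As in \cite{BPT}, put $V_\lambda:=(2c_6/\lambda)^{2/3}$ and $\Omega_\lambda:=V_\lambda^{1/2}\Omega$. After dilation, and multiplication by $V_\lambda^2$, the energy becomes
\[
E_\lambda(\mu):=2c_6\sum_{z\in Z}v_z^{1/2}+W(\LL_{\Omega_\lambda},\mu),
\]
defined on configurations in $\Omega_\lambda$. In these units $\TT$ has energy $3c_6$ per unit area. The \emph{defect} of $\mu$ is $d(\mu):=V_\lambda^{-1}E_\lambda(\mu)-3c_6$.

\subsection{Results}
Theorems \ref{th:lower}--\ref{th:periodic} correspond to the theorems of \cite{BPT} with the same numbers. The first is the main one.

\begin{theorem}\label{th:lower}
Let $\Omega$ be a convex polygon of area one with at most six sides. Then $E_\lambda(\mu)\ge3c_6V_\lambda$ for every $\lambda>0$ and every configuration $\mu$.
\end{theorem}

The constant is sharp for large domains of any reasonable shape.

\begin{theorem}\label{th:limit}
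Let $\Omega$ be bounded, with $|\Omega|=1$ and $|\partial\Omega|=0$. Then
\[
\lim_{\lambda\to0}V_\lambda^{-1}\inf E_\lambda=3c_6 .
\]
\end{theorem}

This includes the domains of \cite{BPT}, whose boundaries are Lipschitz images of compact subsets of $\R$. In the next statement two points are \emph{neighbors} if their cells, defined in Section~\ref{sec:cells}, share a side.

\begin{theorem}\label{th:stability}
Let $\Omega$ be as in Theorem~\ref{th:lower}.
\begin{itemize}
\item[(a)] If $d(\mu)=0$, then $\Omega_\lambda$ is a regular hexagon of area one and $\mu$ is a unit mass at its center.
\item[(b)] There is $C=C(\Omega)>0$ with the following property. If $\lambda<C^{-1}$ and $d:=d(\mu)\le C^{-1}$, then there is a set $G\subset Z$ with
\[
\#G\ge(1-Cd^{1/3})V_\lambda,\qquad\sum_{z\in Z\setminus G}v_z^{1/2}\le CV_\lambda d^{1/3},
\]
such that every $z\in G$ satisfies $|v_z-1|\le Cd^{1/3}$ and has exactly six neighbors. These lie within $Cd^{1/3}$ of the six vertices of a regular hexagon with center $z$ and circumradius $\ell$. If $\mu$ is a minimizer, then also $\#(Z\setminus G)\le CV_\lambda d^{1/3}$.
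\end{itemize}
\end{theorem}

On a flat torus of area $V_\lambda$ we define $E^{\mathrm{per}}_\lambda$ by using the distance of the torus in \eqref{def:W}.

\begin{theorem}\label{th:periodic}
We have $E^{\mathrm{per}}_\lambda(\mu)\ge3c_6V_\lambda$. If equality holds, then all masses equal one and $Z$ lifts to a rotated and translated copy of $\TT$.
\end{theorem}

The method is not tied to the square root, and a few more lines give the following.

\begin{theorem}\label{th:entropy}
Let $\Omega$ be as in Theorem~\ref{th:lower} and let $\mu=\sum_zm_z\delta_z$ be a configuration in $\Omega$. Then for every $\alpha<1$
\[
W(\LL_\Omega,\mu)\ \ge\ c_6\exp\Bigl(\sum_zm_z\log m_z\Bigr)\ \ge\ c_6\Bigl(\sum_zm_z^\alpha\Bigr)^{-1/(1-\alpha)}.
\]
\end{theorem}

\subsection{Discussion}
We compare the proof and the statements with earlier work.

\emph{The difficulty of small masses.}
The overall plan goes back to L.~Fejes T\'oth's theorem on sums of moments \cite{LFT,Gruber}. One bounds the excess energy of a cell with $n$ sides from below by a fixed multiple of $6-n$, and uses that $n$ is at most six on average. For $E_\lambda$ this bound fails for tiny cells with fewer than six sides. The proof in \cite{BPT} therefore takes a minimizer and determines the structure of its transport map. It bounds the radius of empty balls by inserting a honeycomb, and deduces that all masses exceed $2.4\cdot10^{-4}$. It then verifies the cell inequality for masses above $1.5\cdot10^{-4}$ through the discriminants of five quartics. It also quotes the optimality of regular polygons \cite{LFT} and, for stability, a theorem of G.~Fejes T\'oth \cite{GFT}.

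We need none of these steps for Theorem~\ref{th:lower}. The new idea is to integrate over the cells of all particles, but to count sides in the diagram of the heavy particles alone. Lemma~\ref{lem:polygon} shows that the sides missed by this count do no harm.

\emph{Borrowed ideas.}
Our cells come from replacing the square root by its tangent lines. This is the weight update of the generalized Lloyd algorithm \cite{BPR,BR}, and a similar step is used in entropy-constrained quantization \cite{CLG}. Cutting a cell into triangles to estimate its moment, and counting sides by adding angles, are classical; see \cite{LFT,Newman}. The trial configuration in Section~\ref{sec:limit} and the merging of two atoms at the end of the proof of Theorem~\ref{th:stability} are taken from \cite{BPT}.

\emph{Convexity of the domain.}
The statements in \cite{BPT} say `polygon' without the word `convex'. We read them in the convex sense, because the proof there takes all cells to be convex polygons with centroids in the domain. Convexity is explicit in Fejes T\'oth's theorem \cite{Gruber} and in the analogous result \cite[Theorem~1.4]{BC}. For nonconvex polygons we prove only Theorem~\ref{th:limit}.

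\emph{Counting exceptional points.}
In \cite{BPT} the number of exceptional points is bounded by $CV_\lambda d^{1/6}$. This is stated for all $\mu$ and proved for minimizers, and some restriction is necessary. Indeed, near a vertex of a honeycomb one can add arbitrarily many tiny atoms, none of which has a particle at distance close to $\ell$, while changing $d$ as little as one likes. For general $\mu$ we therefore count exceptional points with the weight $v_z^{1/2}$. Also, the distance $2^{1/2}3^{-3/4}$ printed in \cite{BPT} is the side of the hexagonal cell and should be read as $\ell$.

\emph{Other exponents.}
Bouchitt\'e, Jimenez and Mahadevan \cite{BJM} conjectured that the asymptotically optimal constant for minimizing $W$ under a bound on $\sum m_z^\alpha$ does not depend on $\alpha<1$. For the quadratic cost in the plane, Bourne and Cristoferi \cite{BC} proved this for $\alpha\le0.583$ by extending the method of \cite{BPT}. Since the honeycomb gives the matching upper bound, Theorem~\ref{th:entropy} settles this case for all $\alpha<1$. We know of no earlier proof for $\alpha>0.583$.

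\section{Preliminaries}

Here and in Section~\ref{sec:main}, $\Omega$ is a closed convex polygon with at most six sides, unless stated otherwise.

\subsection{Cells and a lower bound for the energy}\label{sec:cells}
Given any configuration $\mu$ in $\Omega_\lambda$, attach a paraboloid $p_z$ to each $z\in Z$ by setting
\[
s_z:=v_z^{1/2},\qquad r_z:=c_6\Bigl(3-\frac1{s_z}\Bigr),\qquad p_z(x):=r_z-|x-z|^2 .
\]
The \emph{cell} of $z$ is the set where its paraboloid is highest:
\[
Q_z:=\{x\in\Omega_\lambda:\ p_z(x)\ge p_y(x)\text{ for all }y\in Z\}.
\]
For $y\ne z$ the function $p_z-p_y$ is affine and not constant. Hence the cells of positive area are convex polygons that tile $\Omega_\lambda$. We do not assume that $|Q_z|=v_z$ or that $z\in Q_z$.

Since $r_zv_z=3c_6v_z-c_6s_z$, every map $T$ as in \eqref{def:W} satisfies
\[
2c_6\sum_zs_z+\int_{\Omega_\lambda}|x-T(x)|^2\,\dd x-3c_6V_\lambda
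=c_6\sum_zs_z-\int_{\Omega_\lambda}p_{T(x)}(x)\,\dd x .
\]
Replacing $p_{T(x)}$ by $\max_zp_z$ and taking the infimum over $T$ gives
\begin{equation}\label{eq:local}
\frac{E_\lambda(\mu)-3c_6V_\lambda}{c_6}\ \ge\ \sum_{z\in Z}e_z,
\qquad\text{where}\quad e_z:=s_z-\frac1{c_6}\int_{Q_z}p_z\,\dd x .
\end{equation}

\subsection{Distant sides need not be counted}
For $\omega\in[0,\pi]$ and integers $n\ge3$ define
\[
h(\omega):=\frac{3\sin\omega}{2+\cos\omega},\qquad\gamma_n:=c_6\,n\,h\Bigl(\frac{2\pi}n\Bigr).
\]
The formulas
\[
h'(\omega)=\frac{3(1+2\cos\omega)}{(2+\cos\omega)^2},\qquad
h''(\omega)=-\frac{6\sin\omega\,(1-\cos\omega)}{(2+\cos\omega)^3}
\]
show that $h$ is strictly concave, and increasing on $[0,2\pi/3]$. As $h(0)=0$ and $h'(0)=1$, the sequence $\gamma_n$ increases to $2\pi c_6$. Note that $\gamma_3=5/6$ and $\gamma_6=1$.

\begin{lemma}[Integral of a paraboloid over a polygon]\label{lem:polygon}
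Let $z\in\R^2$, $u>0$, $r=2c_6u$ and $n\ge3$. Let $Q$ be a convex polygon, at most $n$ of whose sides meet the disc $\{x:|x-z|^2<2r\}$. Then
\[
\int_Q\bigl(r-|x-z|^2\bigr)\,\dd x\le c_6\gamma_nu^2 .
\]
\end{lemma}

The following complement is needed only for Theorems~\ref{th:stability} and~\ref{th:periodic}. Both lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}[Near equality]\label{lem:near}
There are $\e_0,C>0$ such that the following holds in the situation of Lemma~\ref{lem:polygon} with $n=6$. If $0\le\e\le\e_0$, $|u-1|\le\e$, and the integral is at least $c_6u^2-\e^2$, then $Q$ is a hexagon contained in the disc. Its vertices lie within $C\e$ of those of a regular hexagon with area one and center $z$.
\end{lemma}

\subsection{The average number of sides}

\begin{lemma}[Sum of angles]\label{lem:count}
Let a convex polygon $K$ with at most six sides be tiled by finitely many convex polygons, the $i$-th of which has $n_i$ sides. Let $b$ be the number of points of $\partial K$ that belong to more than one tile. Then $\sum_i(6-n_i)\ge b\ge0$.
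\end{lemma}

\begin{proof}
Give a corner of angle $\theta$ the charge $2-3\theta/\pi$, so that the corners of an $n$-gon have total charge $6-n$. Consider a point at which $m\ge1$ tiles have a corner. If it is not a vertex of $K$, there are two cases. Either the corners fill an angle $2\pi$, so that $m\ge3$ and their charge is $2m-6\ge0$. Or they fill an angle $\pi$, so that $m\ge2$ and their charge is $2m-3\ge1$. On $\partial K$ only the second case occurs. At a vertex of $K$ the charge is that of the corner of $K$ plus $2(m-1)$. The corners of $K$ have nonnegative total charge, and the claim follows by summation.
\end{proof}

\section{Proofs of Theorems~\ref{th:lower}, \ref{th:stability}, and~\ref{th:periodic}}\label{sec:main}

One more ingredient is needed, whose proof we also postpone to Section~\ref{sec:lemmas}.

\begin{lemma}[A quadratic inequality]\label{lem:quadratic}
For all $u\in\R$ and $n\ge3$,
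\[
\tfrac18(1-u)^2+(1-\gamma_n)u^2\ \ge\ \frac{6-n}{120}.
\]
If $n\ne6$, the two sides differ by more than $10^{-4}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Call $z\in Z$ \emph{heavy} if $s_z\ge1/8$, and \emph{light} otherwise. All points have $r_z<3c_6$, and light points have $r_z<-5c_6$. For heavy $z$ let
\[
P_z:=\{x\in\Omega_\lambda:\ p_z(x)\ge p_y(x)\text{ for all heavy }y\}\supset Q_z .
\]
Let $Y$ be the set of heavy points with $|P_z|>0$, and for $z\in Y$ let $n_z$ be the number of sides of $P_z$. These polygons tile $\Omega_\lambda$ unless $Y$ is empty. In either case $\sum_{z\in Y}(6-n_z)\ge0$, by Lemma~\ref{lem:count}.

If $z\notin Y$, then $p_z<-5c_6$ or $|Q_z|=0$, and so $e_z\ge s_z+|Q_z|$.

Now let $z\in Y$ and put $u_z:=\max\{r_z,0\}/(2c_6)$. We claim that
\begin{equation}\label{eq:two}
\frac1{c_6}\int_{Q_z}p_z\,\dd x\le\gamma_{n_z}u_z^2
\qquad\text{and}\qquad
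s_z\ge u_z^2+\tfrac18(1-u_z)^2 .
\end{equation}
For the first inequality we may assume that $u_z>0$ and $|Q_z|>0$. At most $n_z$ sides of $Q_z$ lie on $\partial P_z$. Every other side lies on a line $\{p_z=p_y\}$ with $y$ light, and on that line
\begin{equation}\label{eq:far}
|x-z|^2=r_z-p_y(x)\ge r_z-r_y\ge2r_z .
\end{equation}
Thus Lemma~\ref{lem:polygon} applies with $n=n_z$. The second inequality is the definition of a heavy point if $u_z=0$. Otherwise $s_z=1/(3-2u_z)$, and
\[
s_z-u_z^2=\frac{1+2u_z}{3-2u_z}\,(1-u_z)^2\ge\tfrac13(1-u_z)^2 .
\]

By \eqref{eq:two} and Lemma~\ref{lem:quadratic}, the number $\sigma_z:=e_z-(6-n_z)/120$ is nonnegative. Therefore \eqref{eq:local} gives
\begin{equation}\label{eq:master}
\frac{V_\lambda\,d(\mu)}{c_6}\ \ge\ \sum_{z\in Y}\sigma_z+\frac1{120}\sum_{z\in Y}(6-n_z)+\sum_{z\in Z\setminus Y}\bigl(s_z+|Q_z|\bigr),
\end{equation}
and each of the three sums is nonnegative.
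\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stability}]
Put $\e:=d(\mu)^{1/3}$, which we may assume to be small, and call $z\in Y$ \emph{regular} if $\sigma_z\le\e^2$. For such a point the last assertion of Lemma~\ref{lem:quadratic} forces $n_z=6$. Then \eqref{eq:two} gives $(1-u_z)^2\le8\e^2$ and $\int_{Q_z}p_z\ge c_6(u_z^2-\e^2)$. Hence $v_z=1+O(\e)$, and Lemma~\ref{lem:near}, applied with $3\e$, shows that $Q_z$ is a hexagon within $O(\e)$ of a regular hexagon with area one and center $z$. None of its sides satisfies \eqref{eq:far}, so they lie on the six sides of $P_z$. Thus $Q_z=P_z$.

(a) If $d(\mu)=0$, all terms in \eqref{eq:master} vanish. So $Z=Y$, every point is regular with $\e=0$, and $b=0$ in Lemma~\ref{lem:count}. A single tile then contains $\partial\Omega_\lambda$, and by convexity it equals $\Omega_\lambda$.

(b) For small $\lambda$ we have $V_\lambda>2$. Then $\e>0$ by (a), and no regular cell is all of $\Omega_\lambda$. The set $P_z\cap P_y=P_z\cap\{p_z=p_y\}$ is a face of $P_z$, and likewise of $P_y$. Consequently each side of a tile either lies on $\partial\Omega_\lambda$ or is a full side of exactly one other tile. Let $G$ consist of the regular points whose six sides are all shared with regular points.

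If $z\in G$ and $y$ is one of its six neighbors, then the line of their common side is perpendicular to $y-z$, separates $y$ from $z$, and has distance $\ell/2+O(\e)$ from both. So $y$ is within $O(\e)$ of the mirror image of $z$ in that line. This gives the asserted positions of the neighbors.

Next we count. By \eqref{eq:master}, only $O(V_\lambda\e)$ points of $Y$ are not regular. Their tiles have at most six sides on average, because this is true of all tiles and the regular ones are hexagons. So they share sides with only $O(V_\lambda\e)$ other tiles. The $b$ points of Lemma~\ref{lem:count} cut $\partial\Omega_\lambda$ into arcs, each lying in one tile. Hence at most $b$ regular tiles have a side on $\partial\Omega_\lambda$, and $b=O(V_\lambda\e^3)$ by \eqref{eq:master}. Altogether $\#(Y\setminus G)=O(V_\lambda\e)$. For every $z\in Y$,
\[
s_z+|Q_z|=\sigma_z+\frac{6-n_z}{120}+\int_{Q_z}\Bigl(1+\frac{p_z}{c_6}\Bigr)\dd x\le\sigma_z+O(1),
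\]
since the integrand is at most $4-|x-z|^2/c_6$. With \eqref{eq:master} we obtain
\begin{equation}\label{eq:bad}
\sum_{z\in Z\setminus G}\bigl(s_z+|Q_z|\bigr)=O(V_\lambda\e).
\end{equation}
As the cells of $G$ have area $1+O(\e)$, both displayed bounds in (b) follow.

Finally, let $\mu$ be a minimizer. By \eqref{eq:bad} there are $O(V_\lambda\e)$ heavy points outside $G$, so it remains to count the light points. The infimum in \eqref{def:W} is attained by some map $T$ \cite[Theorem~2.12]{Villani}. Each $z$ is the centroid of $T^{-1}(z)$, since otherwise moving it there would lower the energy. Let $y\ne z$ and $v_z\le v_y$. Sending $T^{-1}(z)$ to $y$ raises the cost of the map by $v_z|z-y|^2$ and lowers the first term of $E_\lambda$ by
\[
2c_6\bigl(\sqrt{v_z}+\sqrt{v_y}-\sqrt{v_z+v_y}\bigr)\ge c_6s_z .
\]
Hence $|z-y|^2\ge c_6/s_z$. Since $8c_6>1$, each light point has distance more than $1$ from all other points. The discs of radius $1/4$ about the light points are therefore disjoint. They also miss the cells of $G$, which lie within distance $0.63+O(\e)$ of their particles. Each of these discs meets $\Omega_\lambda$ in area at least $(4\operatorname{diam}\Omega)^{-2}$, as one sees by shrinking $\Omega_\lambda$ towards the center of the disc. By \eqref{eq:bad} their number is $O(V_\lambda\e)$.
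\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:periodic}]
Lift $\mu$ to a periodic measure on $\R^2$, and define $Q_z$ and $P_z$ in the whole plane using all lifted points. Those of positive area are bounded convex polygons and form periodic tilings. Take all sums over one lift of each point. The distance on the torus is the least distance between lifts, so \eqref{eq:local} still holds. Adding the charges of Lemma~\ref{lem:count} over one period gives $\sum_{z\in Y}(6-n_z)\ge0$. Thus \eqref{eq:master} and the lower bound follow as before. In the case of equality all points are regular with $\e=0$. Then all masses equal one, and the points are the centers of a side-to-side tiling by regular hexagons of area one.
\end{proof}

\section{Proof of Theorem~\ref{th:limit}}\label{sec:limit}

Choose a square $K$ containing $\overline\Omega$ in its interior, and put $K_\lambda:=V_\lambda^{1/2}K$. Let $A$ be either $\Omega_\lambda$ or $K_\lambda\setminus\Omega_\lambda$. For each Voronoi hexagon $H$ of $\TT$ with $|H\cap A|>0$, transport $H\cap A$ to a single point. Use the center of $H$ if $H\subset A$, and any point of $A$ interior to $H$ otherwise. A hexagon of the first kind contributes $3c_6$ to the energy, and one of the second kind contributes at most $2c_6+(\operatorname{diam}H)^2$. Those of the second kind lie within distance $2$ of $\partial A$. Their number is $o(V_\lambda)$, because $\partial\Omega\cup\partial K$ is a compact set of area zero. So $A$ carries a configuration of energy at most $3c_6|A|+o(V_\lambda)$.

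For $A=\Omega_\lambda$ this is the required upper bound. For the lower bound, add the configuration just constructed in $K_\lambda\setminus\Omega_\lambda$ to an arbitrary configuration $\mu$ in $\Omega_\lambda$. Transport maps on the two sets combine to a map on $K_\lambda$, and Theorem~\ref{th:lower} applies to squares of every size. Hence
\[
3c_6|K_\lambda|\le E_\lambda(\mu)+3c_6|K_\lambda\setminus\Omega_\lambda|+o(V_\lambda),
\]
where the error does not depend on $\mu$. This says that $\inf E_\lambda\ge3c_6V_\lambda-o(V_\lambda)$. \qed

\section{Proof of Theorem~\ref{th:entropy}}

The second inequality is Jensen's. For the first, dilate $\Omega$ to have area $V:=\exp(-\sum m_z\log m_z)$. The new masses $v_z=Vm_z$ satisfy $\sum v_z\log v_z=0$. The transport cost is multiplied by $V^2$, so we must show that its new value $W$ is at least $c_6V$.

This time call $z$ heavy if $v_z\ge1/36$. Put $s_z:=v_z$ for heavy points, $s_z:=0$ for light points, and
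\[
r_z:=c_6\Bigl(1+\log v_z+\frac{s_z}{v_z}\Bigr).
\]
Define $p_z$, $Q_z$, $e_z$, $Y$, $n_z$ and $u_z$ from these data as before. Since $\sum r_zv_z=c_6V+c_6\sum s_z$, the argument for \eqref{eq:local} gives $W/c_6-V\ge\sum_ze_z$. Light points have $r_z<-\frac52c_6$, and $e_z\ge0$ for $z\notin Y$. By Lemma~\ref{lem:count} it suffices to prove that $e_z\ge(6-n_z)/120$ for $z\in Y$. The right-hand side is at most $1/40$. Write $u=u_z$ and $t=u-1$, and note that $s_z=\mathrm e^{2t}$ if $u>0$.

If $u=0$, then $e_z\ge s_z\ge1/36$.

If $0<u\le5/4$, then $r_z\le\frac52c_6$, so \eqref{eq:far} holds. The function $(\mathrm e^t-1-t)/t^2=\int_0^1(1-\tau)\mathrm e^{\tau t}\,\dd\tau$ is increasing and equals $1/\mathrm e$ at $t=-1$. Hence
\[
s_z-u^2=(\mathrm e^t-1-t)(\mathrm e^t+u)\ge \mathrm e^{-2}t^2\ge\tfrac18(1-u)^2 .
\]
Both inequalities in \eqref{eq:two} are thus valid, and Lemma~\ref{lem:quadratic} applies.

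If $u>5/4$, then $s_z>1.05\,u^2$, because $\mathrm e^{2(u-1)}/u^2$ increases for $u\ge1$ and $\frac{16}{25}\sqrt{\mathrm e}>1.05$. The positive part of $p_z/c_6$ has integral $2\pi c_6u^2<1.01\,u^2$ over $\R^2$. So $e_z>0.04\,u^2>1/40$. \qed

\section{Proofs of the Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:polygon}, the integral over a polygon]
Take $z=0$ and write $p(x)=r-|x|^2$. If $0$ is not interior to $Q$, then $Q$ lies on one side of a line through $0$, and
\begin{equation}\label{eq:half}
\int_Qp\le\frac12\int_{\R^2}\max\{p,0\}=\pi c_6^2u^2<\tfrac56c_6u^2=c_6\gamma_3u^2\le c_6\gamma_nu^2 .
\end{equation}

Otherwise cut $Q$ into triangles with apex $0$, one for each side. If a side misses the disc, then its triangle makes a nonpositive contribution. This is seen in polar coordinates, since $\int_0^\rho(r-t^2)\,t\,\dd t=\frac14\rho^2(2r-\rho^2)\le0$ when $\rho^2\ge2r$.

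Consider one of the remaining triangles $\Delta$. Let $\omega$ be its angle at $0$, let $a$ and $a'$ be the lengths of the adjacent sides, and let $A=\frac12aa'\sin\omega$ be its area. Then
\[
\int_\Delta|x|^2\,\dd x=\frac A6\bigl(a^2+a'^2+aa'\cos\omega\bigr)=\frac{A^2}{h(\omega)}+\frac A6(a-a')^2 ,
\]
and completing the square gives
\begin{equation}\label{eq:triangle}
\int_\Delta p=\frac{r^2}4h(\omega)-\frac{\bigl(A-\frac r2h(\omega)\bigr)^2}{h(\omega)}-\frac A6(a-a')^2 .
\end{equation}
List the angles of these triangles as $\omega_1,\dots,\omega_n$, adding zeros if necessary. Their mean is at most $2\pi/n\le2\pi/3$. By the concavity and monotonicity of $h$,
\begin{equation}\label{eq:jensen}
\int_Qp\le\frac{r^2}4\sum_{j=1}^nh(\omega_j)\le\frac{r^2}4\,n\,h\Bigl(\frac{2\pi}n\Bigr)=c_6\gamma_nu^2 ,
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}, on near equality]
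We keep the notation of the last proof. For small $\e$, \eqref{eq:half} shows that $0$ is interior to $Q$. Both inequalities in \eqref{eq:jensen} are equalities up to $\e^2$. Since $h$ is strictly concave and $h''(\pi/3)<0$, there is $k>0$ such that
\[
h(\omega)\le h(\tfrac\pi3)+h'(\tfrac\pi3)(\omega-\tfrac\pi3)-k(\omega-\tfrac\pi3)^2\qquad\text{on }[0,\pi].
\]
Summing this, and using $h'(\pi/3)>0$ and $\sum\omega_j\le2\pi$, we find $\omega_j=\pi/3+O(\e)$ for $j=1,\dots,6$. In particular exactly six sides meet the disc.

For each of their triangles the last two terms in \eqref{eq:triangle} are at most $\e^2$ in size. So $A=c_6h(\pi/3)+O(\e)=\frac16+O(\e)$ and $a-a'=O(\e)$. It follows that $a$ and $a'$ equal $R+O(\e)$, where $R$ is the circumradius of the regular hexagon of area one. Now $R^2=\frac{12}5c_6$, while $2r=4c_6+O(\e)$. The endpoints of the six sides therefore lie in the disc, and any side adjacent to one of them is itself one of the six. Hence $Q$ has no other sides, and the estimates for $\omega_j$, $a$ and $a'$ locate its vertices.
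\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quadratic}, the quadratic inequality]
The case $n=6$ is clear. We have
\[
\gamma_4=6c_6=0.96225\ldots,\qquad
\gamma_5=\frac{15c_6\sin72^\circ}{2+\cos72^\circ}=0.99084\ldots,\qquad
2\pi c_6=1.00766\ldots
\]
Since $\gamma_n$ increases to $2\pi c_6$, it follows that $1-\gamma_n\ge1/k$, where $k=30$ for $n\le4$, $k=110$ for $n=5$, and $k=-130$ for $n\ge7$. In each case $\frac18+\frac1k>0$, so that
\[
\min_{u\in\R}\Bigl[\frac{(1-u)^2}8+\frac{u^2}k\Bigr]=\frac1{k+8}.
\]
The three minima are $\frac1{38}$, $\frac1{118}$ and $-\frac1{122}$. They exceed $\frac3{120}$, $\frac1{120}$ and $-\frac1{120}$, respectively, by more than $10^{-4}$.
\end{proof}

\end{document}
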